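\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inorm}[1]{\lVert #1\rVert_\infty}
\newcommand{\half}{\tfrac12}

\title{Haydon's smooth norm theorem by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Building on work of Talagrand \cite{Tal}, Haydon showed in \cite{Hay92} how certain operators with values in $c_0(L)$ give rise to $\C^\infty$ norms on spaces of continuous functions. He later reduced the method to a single statement, Theorem~1 of \cite{Hay96}: the space $\ell_\infty(L)\oplus c_0(L)$ has an equivalent lattice norm which, on a specified open set, is smooth and is locally a function of finitely many non-zero coordinates. This is the source of the smooth norms and bump functions constructed in that paper. Our purpose is to give a short proof of the full statement. (The criterion for partitions of unity in the second part of \cite{Hay96} is independent of it, and will not concern us.)

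The norm in \cite{Hay96} is the value of a non-linear maximization problem involving a specially constructed concave function. To prove it smooth, one reduces to finitely many variables, shows that a maximizer exists, uses the first-order conditions to prove it unique, and applies the Implicit Function Theorem to the resulting equation. I have not found a different proof of the full statement in the literature, though I have not been able to compare with the monograph \cite{HJbook}. Related results have been obtained with norms of Orlicz type by H\'ajek and Haydon \cite{HH}, Bible \cite{Bible}, and H\'ajek and Proch\'azka \cite[Section~5]{HP}. Those norms are Minkowski functionals, and their smoothness again comes from the Implicit Function Theorem.

The norm used here is explicit. It is the mean value of
\[
\sup_{t\in L}\,\bigl(|f_t|+s_t|x_t|\bigr)
\]
when the weights $s_t$ are chosen independently in $[\half,1]$ with a smooth density. An average of lattice norms is a lattice norm, and smoothness is seen by one affine change of variables. There is no extremal problem, Minkowski functional or implicit function to be studied.

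Several of the ingredients are old. The convolution of a finite maximum with a product of smooth kernels is the regularized maximum of \cite[Chapter~I, Lemma~5.18]{Dem}. Coordinatewise convolution has been used on $c_0(L)$ by Fabian, H\'ajek and Zizler \cite{FHZ} and by H\'ajek and Johanis \cite{HJ}. Our choice of the finite set of relevant coordinates is essentially Haydon's. The additional idea is to take the variable $|x_t|$ as the \emph{width} of the kernel that smooths the coordinate $|f_t|$. Convolution with fixed widths destroys homogeneity, whereas with these widths the result is already a norm.

All spaces are real, and derivatives are Fr\'echet derivatives; other terminology is as in \cite{DGZ}. For $f\in\ell_\infty(L)$ and $x\in c_0(L)$ we put $\inorm{(f,x)}=\max\{\inorm f,\inorm x\}$. Absolute values and inequalities between functions on $L$ are understood pointwise. Beyond calculus, the proof needs only the existence of the product of an arbitrary family of probability measures.

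\section*{Smooth norms by averaging}

\begin{theorem}[Haydon]\label{main}
For a set $L$, consider the open set
\[
U(L)=\bigl\{(f,x)\in\ell_\infty(L)\oplus c_0(L):\
\inorm{(f,x)}<\inorm{\,|f|+\half|x|\,}\bigr\}.
\]
There is an equivalent norm $\norm\cdot$ on $\ell_\infty(L)\oplus c_0(L)$ such that:
\begin{enumerate}
\item if $|g|\le|f|$ and $|y|\le|x|$, then $\norm{(g,y)}\le\norm{(f,x)}$;
\item $\norm\cdot$ is of class $\C^\infty$ on $U(L)$;
\item every point of $U(L)$ has an open neighbourhood $V\subseteq U(L)$, with an associated finite set $N\subseteq L$, such that the coordinates $f_t,x_t$ $(t\in N)$ vanish nowhere on $V$ and determine the value of $\norm{(f,x)}$ there.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $L$ is non-empty. Take a $\C^\infty$ function $\rho:\R\to[0,\infty)$ which has integral $1$ and vanishes outside $[\half,1]$. Let $\mu$ be the product measure on $Q=[\half,1]^L$ each of whose factors has density $\rho$, and define
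\begin{equation}\label{def}\tag{A}
\norm{(f,x)}=\int_Q\,\sup_{t\in L}\,\bigl(|f_t|+s_t|x_t|\bigr)\,d\mu(s).
\end{equation}
Since $x$ has countable support, the integrand is the supremum of a constant and countably many measurable functions of $s$, so it is measurable. For each fixed $s$ it is a norm in $(f,x)$ which satisfies (1) and lies between $\half\inorm{(f,x)}$ and $2\inorm{(f,x)}$. All of this is preserved by integration against a probability measure. Thus \eqref{def} is an equivalent norm satisfying (1).

To prove (3), fix $(f^0,x^0)\in U(L)$ and define positive numbers $a$ and $\delta$ by
\[
\inorm{(f^0,x^0)}=a-4\delta,\qquad
\inorm{\,|f^0|+\half|x^0|\,}=a+4\delta .
\]
We set
\[
N=\{t\in L:|f^0_t|+|x^0_t|>a\},\qquad
V=\{(f,x):\inorm{(f-f^0,x-x^0)}<\delta\}.
\]
If $t\in N$, the numbers $|f^0_t|$ and $|x^0_t|$ are at most $a-4\delta$ and have sum greater than $a$, so both exceed $4\delta$. Hence $N$ is finite, because $x^0\in c_0(L)$, and the coordinates $f_t,x_t$ $(t\in N)$ do not vanish on $V$. For $(f,x)\in V$ we have
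\[
\inorm{(f,x)}<a\qquad\text{and}\qquad
\inorm{\,|f|+\half|x|\,}>a+2\delta .
\]
It follows that $V\subseteq U(L)$ and, since $s_t\ge\half$, that the supremum in \eqref{def} exceeds $a+2\delta$ for every $s\in Q$. On the other hand, when $t\notin N$,
\[
|f_t|+s_t|x_t|\le|f^0_t|+|x^0_t|+2\delta\le a+2\delta .
\]
So $N$ is non-empty, and the supremum is always a maximum over $N$. We obtain
\begin{equation}\label{local}\tag{B}
\norm{(f,x)}=\int_{\R^N}\max_{t\in N}\,\bigl(|f_t|+s_t|x_t|\bigr)
\prod_{t\in N}\rho(s_t)\,ds\qquad\text{for all }(f,x)\in V,
\end{equation}
which gives (3).

For (2), we substitute $u_t=|f_t|+s_t|x_t|$ in \eqref{local}, as we may because $x_t\ne0$ for $t\in N$. On $V$ this yields
\[
\norm{(f,x)}=\int_{\R^N}\Bigl(\max_{t\in N}u_t\Bigr)
\prod_{t\in N}\frac1{|x_t|}\,\rho\Bigl(\frac{u_t-|f_t|}{|x_t|}\Bigr)\,du .
\]
The parameters $f_t,x_t$ $(t\in N)$ now occur only in the product. None of them vanishes, so the integrand has partial derivatives of all orders with respect to them, jointly continuous in $u$ and the parameters. Moreover, for every $(f,x)\in V$ the integrand is zero outside the compact cube $[0,2a]^N$. We may therefore differentiate under the integral sign as often as we wish. Thus, on $V$, the norm is a $\C^\infty$ function of finitely many real variables composed with the bounded linear map $(f,x)\mapsto(f_t,x_t)_{t\in N}$. This proves (2).
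\end{proof}

\begin{remark}
As Haydon points out, (3) has the following consequence. Let $\phi$ be a continuous map from an open subset of a Banach space into $U(L)$, each of whose scalar coordinates is of class $\C^k$ wherever it does not vanish. Then $y\mapsto\norm{\phi(y)}$ is of class $\C^k$. Indeed, near any point it is a $\C^\infty$ function of finitely many non-vanishing coordinates of $\phi$.
\end{remark}

The applications in \cite{Hay96}, including those to injective tensor products, use only the statement of Theorem~\ref{main}, so the norm \eqref{def} serves for all of them. We recall two, with Haydon's deductions. The first now comes with an explicit integral formula.

\begin{corollary}[Haydon]
Let $X$ be a subspace of $\ell_\infty(L)$ and let $T:X\to c_0(L)$ be a Talagrand operator, that is, a bounded linear operator such that each non-zero $f\in X$ satisfies $|f_t|=\inorm f$ and $(Tf)_t\ne0$ at some point $t$. Scale $T$ so that $\norm T\le1$. Then
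\[
\norm f_T=\int_Q\,\sup_{t\in L}\,\bigl(|f_t|+s_t|(Tf)_t|\bigr)\,d\mu(s)
\]
is an equivalent norm on $X$, of class $\C^\infty$ on $X\setminus\{0\}$.
\end{corollary}

\begin{proof}
We have $\norm f_T=\norm{(f,Tf)}$, which is a norm lying between $\inorm f$ and $2\inorm f$. If $f\ne0$ and $t$ is as in the hypothesis, then
\[
\inorm{(f,Tf)}=\inorm f<|f_t|+\half|(Tf)_t| .
\]
So the bounded linear map $f\mapsto(f,Tf)$ sends $X\setminus\{0\}$ into $U(L)$, and (2) applies.
\end{proof}

The standard example is $X=\C[0,\Omega]$, for an ordinal $\Omega$, with $(Tf)_\alpha=\half(f_\alpha-f_{\alpha+1})$ and the convention $f_{\Omega+1}=0$. Here $Tf$ lies in $c_0([0,\Omega])$ because, for a strictly increasing sequence $(\alpha_n)$, the ordinals $\alpha_n$ and $\alpha_n+1$ have the same limit. For the point $t$ one takes the last ordinal at which $|f|$ attains its maximum.

\begin{corollary}[Haydon]
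Let $X$ be a Banach space and let $\phi:X\to U(L)\cup\{0\}$ be continuous. Suppose that each scalar coordinate of $\phi$ is of class $\C^k$ wherever it does not vanish, and that $\inorm{\phi(y)}\to\infty$ as $\norm y_X\to\infty$. Then there is a non-zero $\C^k$ function on $X$ with bounded support.
\end{corollary}

\begin{proof}
The function $h(y)=\norm{\phi(y)}$ is continuous and tends to infinity with $\norm y_X$. By the Remark, it is of class $\C^k$ where it is positive. Choose a $\C^\infty$ function $\beta$ on $\R$ equal to $1$ on $(-\infty,h(0)+1]$ and to $0$ on $[h(0)+2,\infty)$. Then $\beta\circ h$ is constant near each zero of $h$, and so is of class $\C^k$ everywhere. It has bounded support and takes the value $1$ at the origin.
\end{proof}

\end{document}
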